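\documentclass[preprint,aps,prc]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Chiral Perturbation Theory with Matter Fields\\ to All Loop Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I prove that every graph in the one-baryon sector of relativistic chiral
perturbation theory is a finite sum of soft graphs with local hard vertices.
Each term is a series in the ratio of the soft scale to the baryon mass with a
nonzero radius of convergence. This holds in the physical region, away from the
Landau singularities of the static theory. As a consequence, covariant
polynomial counterterms restore the power counting at any number of loops.
\end{abstract}

\maketitle

Chiral perturbation theory (ChPT) expands the amplitudes of low-energy QCD in a
soft scale $Q$, and Weinberg's power counting assigns each graph its
order~\cite{Weinberg}. With relativistic baryons of mass $M$, loop momenta of
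order $M$ violate this counting~\cite{GSS}. The heavy-baryon
formalism~\cite{JM} restores it at the price of manifest covariance.
Tang~\cite{Tang} proposed instead to define the soft part of a relativistic
graph by expanding its integrand in $Q/M$, and to absorb the remainder into the
lagrangian. He supported this by a contour argument for one loop momentum and by
a one-loop example.

The proposal led to infrared regularization, for which Becher and
Leutwyler~\cite{BL} established the separation at one loop, and to the extended
on-mass-shell (EOMS) scheme~\cite{EOMS}. Multiloop prescriptions were given in
Refs.~\cite{LP,SGS}. Beyond one loop the remainder is not local, because a hard
subgraph can sit inside a soft loop. The cancellation of such terms against
counterterm graphs has been verified in two-loop
calculations~\cite{SGS,Schindler,Liang,Chen}. I know of no proof for an
arbitrary graph.

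The missing ingredient is a case of the expansion by regions~\cite{Regions}.
Smirnov formulated the subgraph rule for large masses on the mass
shell~\cite{SmirnovOS}, and all-order arguments were given for heavy-quark
effective theory~\cite{HQET}. The expansion has been proved, as an asymptotic
series, for Euclidean limits~\cite{SmirnovE} and recently for parametric
integrals whose polynomials have positive coefficients~\cite{Poldaru}; see also
Ref.~\cite{SSS}. The latter result covers the baryon mass, but not scattering
above threshold. There the coefficients have both signs, so cancellations can
produce hidden regions, for which no general proof is
available~\cite{Hidden}.

In this Letter I prove the separation for any number of loops, including the
physical region. No hidden region occurs, no regulator other than the dimension
$d$ is needed, and the series converge. I then prove that subtractions of the
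EOMS type give the power counting to all orders. The subgraph rule and the
subtraction scheme are those of the works just cited. The new step is a set of
sectors, related to those of Hepp and Speer~\cite{Sectors}, that resolves the
ultraviolet behavior and the limit $Q/M\to0$ together.

Let $G$ be a connected graph with $E$ lines and $L\ge1$ loops in which every line
lies on a cycle. Other connected graphs are trees of such pieces. The baryon
lines, oriented along the flow of baryon number, form a set $B=P\cup C$. Here
$P$ is a self-avoiding path between the two external baryons, empty if there are
none, and $C$ is a union of closed baryon loops. We route a momentum $Mv$, with
$v^2=1$, along $P$ and write the rest of each line momentum as
$q_e=k_e+\ell_e$. The $k_e$ are a fixed routing of the soft external momenta,
and $\ell$ is a \emph{flow}, that is, it is conserved at every vertex. The
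denominators are
\begin{equation}
D_e=\begin{cases}
m_e^2-q_e^2-i\epsilon, & e\ \text{a meson line},\\
(M+\delta_e)^2-(Mv+q_e)^2-i\epsilon, & e\in P,\\
(M+\delta_e)^2-q_e^2-i\epsilon, & e\in C,
\end{cases}
\label{eq:D}
\end{equation}
and the numerator is any polynomial in the momenta. The real quantities $k_e$,
$m_e$, $\delta_e$, and $\sqrt\epsilon$ are in fixed ratios to $Q$, and
$t=Q/M$. The splittings $\delta_e$ allow for the $\Delta$ isobar.

Call a set $H$ of lines a \emph{hard subgraph} if it is a union of cycles,
possibly empty, and the contracted graph $G/H$ has no cycle made of baryon
lines. Then $H\supset C$, and each connected component of $H$ has zero or two
baryon legs. Let $L_H$ be the number of loops of $H$. We define $G_H$ by three
rules:
\begin{itemize}
\item[1.] Count the loop momenta of $H$ as order $M$ and those of $G/H$ as
order $Q$.
\item[2.] Expand the integrand in $t$.
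\item[3.] Integrate each term in dimensional regularization.
\end{itemize}
For $H=\emptyset$ this gives Tang's soft part $\hat SG$, ordered in powers of
$t$. For $H=G$ it gives a Taylor series $\hat TG$ in the soft quantities. In
general
\begin{equation}
G_H=\hat S\,[\,\hat TH*G/H\,],
\label{eq:GH}
\end{equation}
where $*$ inserts the Taylor series of each component of $H$ as a local vertex.

We must avoid the singularities of the static theory. Its Landau equations are
\begin{equation}
x_e(q_e^2-m_e^2)=0\ \ \text{(mesons)},\qquad
x_e(v\cdot q_e-\delta_e)=0\ \ \text{(baryons)},\qquad
\sum_{e\in\text{cycle}}\pm\,x_eu_e=0
\label{eq:Landau}
\end{equation}
for all cycles, with $u_e=q_e$ for mesons and $u_e=v$ for baryons. A solution
has real $q=k+\ell$, all $x_e\ge0$, and $x_e>0$ for at least one meson. I call
the kinematics \emph{regular} if $\epsilon>0$, or if $\epsilon=0$ and there is
no solution. In the second case all integrals mean their limits
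$\epsilon\to0^+$. The results are the following.
\begin{itemize}
\item[(A)] For regular kinematics there is a $t_0>0$ such that, for $0<t<t_0$
and all complex $d$ for which none of $d,2d,\dots,Ld$ is an integer,
\begin{equation}
G=\sum_{H\ \rm hard}G_H,\qquad
G_H=t^{-L_Hd}\sum_{n\ge n_H}g_{H,n}(d)\,t^n\qquad(Q=1).
\label{eq:main}
\end{equation}
Every coefficient is finite. The series converge absolutely, and uniformly on
compact sets of such $d$.

\item[(B)] Let the vertices be covariant polynomials with at most two baryon
legs. There are covariant polynomial counterterms such that each renormalized
graph with at most two baryon legs is finite at $d=4$ and, for regular
kinematics and small $Q$ at fixed $M$, equals a convergent series
\begin{equation}
\hat RG=\sum_{n\ge{\cal D}(G)}Q^n\,p_n(\ln Q),\qquad
{\cal D}(G)=4L-2I_\pi-I_N+\sum_{\rm vertices}\deg .
\label{eq:count}
\end{equation}
The $p_n$ are polynomials of bounded degree.
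\end{itemize}
In Eq.~(\ref{eq:count}), $I_\pi$ and $I_N$ count the meson and baryon lines. The
degree of a vertex is the lowest power of $Q$ in it when its baryon momenta are
$Mv+O(Q)$. Thus ${\cal D}$ is Weinberg's chiral order.

Statement (A) is shown as follows. We set $Q=1$ and assume $B\ne\emptyset$,
since otherwise $G=\hat SG$ and the other terms are scaleless. With a unit
numerator and propagators $D_e^{-\nu_e}$, we have up to a constant
\begin{equation}
G=\frac{\Gamma(\omega)}{\prod_e\Gamma(\nu_e)}
\int\prod_e\frac{d\alpha_e}{\alpha_e}\,\alpha_e^{\nu_e}\,
\delta(\ln\Psi)\,U^{-d/2}\,\Phi^{-\omega},\qquad
\omega=\sum_e\nu_e-\frac{Ld}{2}.
\label{eq:par}
\end{equation}
Here $U$ is the sum over spanning trees of the product of the $\alpha_e$ outside
the tree, and $\Phi$ is the value of $\sum_e\alpha_eD_e$ at its stationary point
$q=\bar q$. The function $\Psi>0$ is any function of degree one in $\alpha$. A
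numerator produces finitely many terms of this form, with the $\nu_e$ raised by
integers and $d$ by even integers. It is therefore enough to treat
Eq.~(\ref{eq:par}) for positive integers $\nu_e$.

Rule 1 corresponds to the substitution
\begin{equation}
\alpha_e=t^{w_e}\alpha_e',\qquad
w_e=2\ \ (e\in H),\qquad w_e=1\ \ (e\in B\setminus H),\qquad
w_e=0\ \ \text{otherwise}.
\label{eq:w}
\end{equation}
Indeed, once the loop momenta of $H$ are measured in units of $M$, the sum
$\sum\alpha_eD_e$ is a polynomial in $t$. Its part quadratic in the loop momenta
is nondegenerate at $t=0$, because every cycle of $G/H$ contains a meson. Hence
expansion in $t$ commutes with the Gaussian integration, and $G_H$ is the
expansion of Eq.~(\ref{eq:par}) at fixed $\alpha'$. As usual, Rule 3 means that
we cut the space of the $\ln\alpha'_e$ into cones and continue the integral over
each cone from the values of $\nu_e$ at which it converges. The result does not
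depend on the cones, since any two choices have a common refinement. At $t=0$
the exponent is a sum of terms for $H$ and for $G/H$, so choosing products of
cones gives the factorized form~(\ref{eq:GH}).

First, we bound $\Phi$. Let $\langle\ell,\ell'\rangle=\sum_e\alpha_e\,
\ell_e\cdot\ell'_e$, let $\Pi$ be the orthogonal projector onto flows, and let
$\chi_e=1$ on $P$ and $0$ elsewhere. Then
\begin{align}
\bar q&=(1-\Pi)k-Mv\,\Pi\chi,\qquad\quad
X\equiv\langle\chi,\Pi\chi\rangle+\sum_{e\in C}\alpha_e,
\label{eq:qbar}\\
\Phi&=M^2X+2M\Big[\sum_{e\in B}\alpha_e\delta_e
-\langle v\chi,(1-\Pi)k\rangle\Big]
+\sum_e\alpha_e\mu_e-\langle k,(1-\Pi)k\rangle ,
\label{eq:Phi}
\end{align}
where $\mu_e$ is $m_e^2-i\epsilon$ for mesons and $\delta_e^2-i\epsilon$ for
baryons.

Let ${\cal T}$ be the spanning tree with the smallest sum of the $\alpha_e$.
Order the other lines so that $\alpha_{f_1}\le\dots\le\alpha_{f_L}$. Each $f_i$
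closes one cycle with ${\cal T}$, its fundamental cycle. Let $r(e)$ be the least
$i$ for which this cycle contains $e$, and put $\rho_e=\alpha_{f_{r(e)}}$.
Minimality of the tree is equivalent to $\alpha_e\le\rho_e$ for all $e$. Every
cycle is a sum of fundamental ones, so $\rho_e$ is also the minimum, over cycles
through $e$, of the largest parameter on the cycle. The value of a scalar flow
on $e$ is a signed sum of its values on lines $f_i$ with $i\ge r(e)$. The
Schwarz inequality then gives
\begin{equation}
\ell_e^2\le L\,\langle\ell,\ell\rangle/\rho_e .
\label{eq:flow}
\end{equation}
We now define
\begin{equation}
a=\max_e\alpha_e,\qquad h=\max_{b\in B}\frac{\alpha_b^2}{\rho_b},\qquad
\Psi=\max(a,M^2h),
\end{equation}
and claim that, with a constant $c$ independent of $\alpha$ and $t$,
\begin{equation}
h/c\le X\le c\,h,\qquad
|\Phi-M^2X|\le c\,\big(M\sqrt{ah}+a\big).
\label{eq:bound}
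\end{equation}

To see this, note that $\langle\chi,\Pi\chi\rangle$ is the maximum of
$\langle\chi,\ell\rangle^2/\langle\ell,\ell\rangle$ over scalar flows. By
Eq.~(\ref{eq:flow}) it is at most $E^2Lh$. The line of $C$ with the largest
parameter has $\rho_e=\alpha_e$, so $\alpha_e\le h$ throughout $C$. This gives
the upper bound on $X$.

For the lower bound, let $b$ attain the maximum $h$. If $b\in C$, then
$X\ge\alpha_b\ge h$. If $b\in P$, take a cycle through $b$ whose parameters are
at most $\rho_b$. With $b$ removed, it leads from the part of $P$ before $b$ to
the part after $b$. It therefore contains an arc that joins these two parts and
otherwise avoids $P$. Close the arc with the segment of $P$ between its ends,
and let $\sigma\ge\alpha_b$ be the sum of the parameters on that segment. The
unit flow around the resulting cycle gives
\begin{equation}
X\ge\frac{\sigma^2}{\sigma+E\rho_b}
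\ge\frac{\alpha_b^2}{\alpha_b+E\rho_b}\ge\frac{h}{E+1}.
\label{eq:lower}
\end{equation}
The last bound in Eq.~(\ref{eq:bound}) follows from Eq.~(\ref{eq:Phi}), from
$\alpha_b\le\sqrt{ah}$ on $B$, and from the Schwarz inequality for
$\langle v\,\Pi\chi,k\rangle$.

Thus $\Phi$ is bounded for $\Psi\le1$. Suppose for now that $\epsilon>0$. Then
$\Phi$ is also bounded away from zero on $\Psi=1$. If $a$ is small, we have
$M^2h=1$ and the positive term $M^2X$ dominates. Otherwise we use
${\rm Im}\,\Phi=-\epsilon\sum\alpha_e\le-\epsilon a$.

Second, we construct the sectors. Divide the set $\Psi\le1$, $0<t<1$ according
to ${\cal T}$, the order of the $f_i$, and the number $j$ of lines with
$\alpha_{f_i}\le t^2$. The condition $M^2h\le1$ says that
$\alpha_b\le t\sqrt{\rho_b}$ on $B$. For $r(b)\le j$ this follows from
$\alpha_b\le\rho_b$. For $r(b)>j$ it is the stronger condition, and it forces
$b\in{\cal T}$. Hence, up to boundaries, each sector is a unit cube in the
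variables $y_1,\dots,y_j$, $z_j,\dots,z_L$, and $s_e$ ($e\in{\cal T}$), defined
by
\begin{equation}
\begin{aligned}
t&=z_jz_{j+1}\cdots z_L,\\
\alpha_{f_i}&=t^2\,y_i\cdots y_j\quad(i\le j),\qquad\quad
\alpha_{f_i}=(z_i\cdots z_L)^2\quad(i>j),\\
\alpha_e&=s_e\,t\sqrt{\rho_e}\quad(e\in B,\ r(e)>j),\qquad
\alpha_e=s_e\rho_e\quad(\text{other }e\in{\cal T}).
\end{aligned}
\label{eq:cube}
\end{equation}
The surface $\Psi=1$ consists of the following faces of these cubes, which I
call cells: $z_L=1$ if $j<L$; $y_j=1$ if $f_j\in B$; and $s_b=1$ for $b\in B$
with $r(b)>j$.

Let $H_i=\{e:r(e)\le i\}$, the union of the first $i$ fundamental cycles. For
$i\ge j$ all baryon lines lie in $H_i\cup{\cal T}$, which has the same $i$ loops
as $H_i$. So $H_i$ is a hard subgraph. Equation~(\ref{eq:cube}) shows that each
$\alpha_e$ is proportional to $z_i^{w_e}$, with the weights~(\ref{eq:w}) of
$H_i$. Each variable $z_i$ therefore belongs to one hard subgraph, and
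different variables of a cell belong to subgraphs with different loop numbers.

By minimality of ${\cal T}$, the ratio $\hat U=U/\prod_i\alpha_{f_i}$ lies
between $1$ and the number of spanning trees. Both $\hat U$ and $\hat U\Phi$ are
Laurent polynomials in the cube variables. Being bounded on the cube, they are
polynomials. It follows that $g=\hat U^{-d/2}\Phi^{-\omega}$ is holomorphic in a
complex neighborhood of each closed cell, and this neighborhood does not depend
on $\nu_e$ or $d$. Apart from a constant Jacobian and the prefactor in
Eq.~(\ref{eq:par}), a cell contributes
\begin{equation}
J=\int\prod_e\frac{ds_e}{s_e}s_e^{\nu_e}
\prod_i\frac{dy_i}{y_i}y_i^{\omega_i}
\prod_i\frac{dz_i}{z_i}z_i^{\beta_i}\;
\delta\Big(\ln t-\sum_i\ln z_i\Big)\,g ,
\label{eq:J}
\end{equation}
where the variable fixed at $1$ is omitted and
\begin{equation}
\omega_i=\sum_{e\in H_i}\nu_e-\frac{i\,d}{2},\qquad
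\beta_i=2\sum_{e\in H_i}\nu_e+\sum_{e\in B\setminus H_i}\nu_e-i\,d .
\label{eq:exp}
\end{equation}
(In these exponents $i$ is the loop number.) All cells converge for large
${\rm Re}\,\nu_e$.

Third, we expand $J$. The $s_e$ integrals converge for ${\rm Re}\,\nu_e>0$. The
$y_i$ integrals continue to all $\omega_i\ne0,-1,\dots$ by Taylor subtraction at
$y_i=0$. After these integrations $g$ is still holomorphic in the $z_i$. Split
each $z_i$ interval at a small number $\eta$, and let $A$ be the set of
variables below $\eta$. For $t<t_0\equiv\eta^{L+1}$ the set $A$ is not empty. We
choose $\eta$ so that $g$ is holomorphic and bounded when the variables in $A$
range over complex discs of radius $2\eta$. Its Taylor coefficients in those
variables are then $O\big((2\eta)^{-|n|}\big)$, where $|n|=\sum_{i\in A}n_i$.

For one monomial, put $b_i=\beta_i+n_i$ and $\tau=t/\prod_{i\notin A}z_i$, so
that $\tau/\eta^{|A|}\le t/t_0<1$. Then
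\begin{equation}
\int_{[0,\eta]^A}\prod_{i\in A}\frac{dz_i}{z_i}z_i^{b_i}\,
\delta\Big(\ln\tau-\sum_{i\in A}\ln z_i\Big)
=\sum_{i\in A}\tau^{b_i}\prod_{l\in A\setminus\{i\}}
\frac{\eta^{\,b_l-b_i}}{b_l-b_i}.
\label{eq:mono}
\end{equation}
This follows by inverting the Mellin transform in $\tau$, which is
$\prod_i\eta^{b_i+u}/(b_i+u)$. If no difference $\beta_l-\beta_i$ is an
integer, the denominators are bounded away from zero uniformly in $n$. With its
Taylor coefficient included, the $i$th term is then at most a constant times
\begin{equation}
|t^{\beta_i}|\;2^{-|n|}\,(t/t_0)^{n_i}.
\end{equation}
So all sums converge absolutely. Each factor in the product in
Eq.~(\ref{eq:mono}) is the continuation of $\int_0^\eta dz_l\,z_l^{b_l-b_i-1}$.
Summing over $A$ and over the $n_l$ with $l\ne i$ therefore reassembles
integrals over the full unit intervals:
\begin{equation}
J=\sum_i\sum_{n\ge0}t^{\beta_i+n}\int\prod_{l\ne i}\frac{dz_l}{z_l}\,
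z_l^{\beta_l-\beta_i-n}\;\frac1{n!}\,
\frac{\partial^ng}{\partial z_i^n}\Big|_{z_i=0}.
\label{eq:series}
\end{equation}
The integrals are defined by continuation in their exponents.

For integer $\nu_e$, the difference $\beta_l-\beta_i$ equals $(i-l)d$ up to an
integer, with $1\le|i-l|\le L$. The condition on $d$ in (A) thus excludes
integer differences. It also excludes the poles in $\omega_i$ and those of
$\Gamma(\omega)$. This is why no further regulator is needed. All the bounds are
uniform on compact sets of allowed $d$.

Fourth, we identify the coefficients. The $i$th series in
Eq.~(\ref{eq:series}) is what we obtain by substituting
$z_i=t/\prod_{l\ne i}z_l$, expanding in $t$, and dropping the restriction
$z_i\le1$. This is the expansion at fixed $\alpha'$ for $H=H_i$. It remains to
check that the cells with $H_i=H$ cover the domain of $\alpha'$ exactly once.

Fix a hard subgraph $H$ and a generic $\alpha'$, and let $t\to0$ in
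Eq.~(\ref{eq:w}). A baryon line in $H$ lies on a cycle of $H$. Every cycle
through a baryon line outside $H$ contains a meson line outside $H$. Hence
$M^2h$ becomes independent of $t$. So does $a$, unless $H=G$, in which case
$a\to0$. We may therefore scale $\alpha'$ so that $\Psi=1$ for all small $t$.
The order of the parameters also becomes fixed, with the lines of $H$ first. The
first $L_H$ fundamental cycles then cover $H$, and the later $f_i$ are meson
lines with parameters independent of $t$. The point thus stays in one cell, with
$j\le L_H$ and $H_{L_H}=H$. In that cell $z_{L_H}$ is proportional to $t$ and
the other variables are constant. Conversely, letting $z_i\to0$ in any cell with
$H_i=H$ produces such a trajectory. The cells therefore give a decomposition of
the kind required by Rule 3, and their series add up to $G_H$. This proves (A)
for $\epsilon>0$.

Fifth, we pass to $\epsilon=0$. Let $\Phi_0$ be $\Phi$ at $\epsilon=0$. By
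stationarity, $\partial\Phi_0/\partial\alpha_e=D_e(\bar q_e)$. Define
\begin{equation}
\theta_e=\frac{\alpha_eD_e(\bar q_e)}{\Lambda},\qquad
\Lambda=M^2X+\sum_e\alpha_e .
\end{equation}
The operators $\alpha_e\partial/\partial\alpha_e$ are constant combinations of
the logarithmic derivatives in the cube variables, and $\Lambda$ is comparable
to $\Psi$. So the $\theta_e$ are holomorphic near each closed cell. For regular
kinematics, $\sum\theta_e^2$ is bounded below for all $t$ less than some $t_1$.

To prove this, suppose that $t\to0$ and all $\theta_e\to0$ along a sequence with
$\Psi=1$. Then $\Phi_0=\Lambda\sum\theta_e\to0$, so by Eq.~(\ref{eq:bound}) $a$
stays away from zero. On $B$ we have $\alpha_b\le\sqrt{ah}\le t$. Along a
subsequence we can thus define $x_e=\lim\alpha_e$ for mesons and
$x_e=\lim M\alpha_e$ for baryons. Some meson has $x_e>0$, and $x_e=0$ on $C$
because $\alpha_e\le h\le t^2$ there.

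Whenever $x_e>0$, the number $\rho_e$ stays away from zero; for baryons this
follows from $\rho_b\ge M^2\alpha_b^2$. By Eqs.~(\ref{eq:qbar})
and~(\ref{eq:bound}), each component of the flow $\bar q-k$ has bounded norm.
Equation~(\ref{eq:flow}) then shows that $\bar q_e$ is bounded on the lines with
$x_e>0$, and we may assume that it converges there. The limits extend to momenta
$q=k+\ell$ on all lines, since this is a closed linear condition. The bounded
norm also gives $\alpha_e\bar q_e\to0$ whenever $\alpha_e\to0$. Now
$\theta_e\to0$ yields the first two equations in~(\ref{eq:Landau}), and the
stationarity condition
$\sum_{\rm cycle}\pm\alpha_e(\bar q_e+M\chi_ev)=0$ yields the third. This
contradicts regularity.

We can now use the contour deformation of Ref.~\cite{Deform},
$\alpha_e\to\alpha_e\,e^{-i\kappa\theta_e}$ at fixed $t$. On the deformed
contour, for small $\kappa$ and bounded $\epsilon\ge0$,
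\begin{equation}
{\rm Im}\,\Phi\le-\kappa\Lambda\sum_e\theta_e^2+O(\kappa^2)
-\frac\epsilon2\sum_e\alpha_e ,
\end{equation}
uniformly on the cells for $t<t_1$. This is negative for all small $\kappa>0$,
and $\hat U$ stays near the positive axis. For $\epsilon>0$ and large
${\rm Re}\,\nu_e$, Cauchy's theorem shows that the integral is unchanged.

The deformation multiplies each cube variable by a holomorphic phase. The
deformed integral therefore again has the form~(\ref{eq:J}), with the phases and
the Jacobian included in $g$. The new $g$ is holomorphic near the part $t<t_1$
of each cell, and it is jointly holomorphic in $\epsilon$ near $\epsilon=0$. The
third step applies with a smaller $\eta$ and gives series that converge
uniformly in $\epsilon$. For generic $\nu_e$ the exponents~(\ref{eq:exp}) of
different hard subgraphs do not differ by integers, so an expansion of this form
is unique. For $\epsilon>0$ the coefficients are thus those of the $G_H$.
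Continuing to integer $\nu_e$ and letting $\epsilon\to0$ completes the proof
of (A).

The excluded kinematics are exceptional. If we shift all $m_e^2$ by a common
amount, Eq.~(\ref{eq:Landau}) has solutions for only finitely many shifts. The
reason is that such a shift is a critical value of the rational function
\begin{equation}
\frac{\sum_{\rm mesons}x_e(q_e^2-m_e^2)+2\sum_Bx_e(v\cdot q_e-\delta_e)}
{\sum_{\rm mesons}x_e}
\end{equation}
of $\ell$ and the nonzero $x_e$. The point $k=0$, which gives the baryon mass,
is always regular if $m_e>0$ and $\delta_e\ge0$. There $q$ is itself a flow, so
a solution would have
$0=\sum x_eu_e\cdot q_e=\sum_{\rm mesons}x_em_e^2+\sum_Bx_e\delta_e>0$. Some
exclusion is necessary, since the $1/M$ expansion of the scalar form factor
fails at the two-pion threshold~\cite{BL}.

We turn to (B). For a union of cycles $\Gamma\subset G$, let $Z_\Gamma$ be the
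product of the counterterms $Z_\gamma$ of its connected components. Define
\begin{equation}
\bar RG=\sum_{\Gamma\ne G}Z_\Gamma*G/\Gamma,\qquad \hat RG=\bar RG+Z_G,
\end{equation}
where the sum includes $\Gamma=\emptyset$. I use the standard renormalization
theorem~\cite{BPH}: if the counterterms of the proper subgraphs are polynomials
that make those subgraphs finite, then the pole part of $\bar RG$ at $d=4$ is a
covariant polynomial in the external momenta and the masses. Coefficients of
counterterms, which may depend on $M$, are treated as coupling constants, and
$\epsilon$ is kept with the squared masses. For subgraphs with more than two
baryon legs we simply subtract this pole part. Such counterterms give vertices
with several baryon pairs, which (A) allows.

A solution of Eq.~(\ref{eq:Landau}) for $G/\Gamma$ extends to $G$ with $x_e=0$
on $\Gamma$. So (A) applies to every term of $\hat RG$ if the kinematics are
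regular for $G$. The hard subgraphs of $G/\Gamma$ are exactly the sets
$H/\Gamma$ with $H\supset\Gamma$ hard in $G$. Summing first over $\Gamma$ at
fixed $H$, we obtain
\begin{equation}
\hat RG=\sum_{H\ \rm hard}\hat S\,[\,V_H*G/H\,],\qquad
V_\gamma=\hat T\bar R\gamma+Z_\gamma ,
\label{eq:RG}
\end{equation}
where $V_H$ is the product of the $V_\gamma$ over the components of $H$. We are
only regrouping finitely many convergent series.

I now choose the counterterms by induction on the number of loops, so that
$\hat R\gamma$ is finite and $\deg V_\gamma\ge{\cal D}(\gamma)$ for all $\gamma$
with at most two baryon legs. The series $\hat T\bar RG$ is a Taylor expansion
in $p^2-M^2$, $p\cdot k_i$, $k_i\cdot k_l$, $m_e^2$, and $(M+\delta_e)^2-M^2$,
multiplied by covariant polynomials. Here $p$ is the incoming baryon momentum,
if there is one, and the $k_i$ are the soft external momenta. This holds because
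$\Phi$ is linear in these variables. Each of them has positive degree.
Truncating the series therefore gives a covariant polynomial $Z'$ with
$\deg(\hat T\bar RG+Z')\ge{\cal D}(G)$.

Use Eq.~(\ref{eq:RG}) with $Z'$ in place of $Z_G$. In a soft graph each loop
gives $Q^d$, each meson line $Q^{-2}$, and each baryon line at worst $Q^{-1}$.
The order ${\cal D}$ is unchanged when a subgraph $\gamma$ is replaced by a
vertex of degree ${\cal D}(\gamma)$. Hence
\begin{equation}
\bar RG+Z'=\sum_H Q^{(L-L_H)(d-4)}\sum_{n\ge{\cal D}(G)}c_{H,n}(d)\,Q^n .
\label{eq:ind}
\end{equation}
By (A) the series converge uniformly on the circle $|d-4|=1/(2L)$. Inside it the
$c_{H,n}$ have a pole only at $d=4$. Its order is bounded independently of $n$,
since each integration in Eqs.~(\ref{eq:J}) and~(\ref{eq:series}) gives at most
a simple pole. Cauchy's formula shows that every Laurent coefficient of
Eq.~(\ref{eq:ind}) at $d=4$ is a convergent series of the form~(\ref{eq:count}).

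By the renormalization theorem, the pole part $Y$ of Eq.~(\ref{eq:ind}) is a
polynomial. We have just seen that it is $O(Q^{{\cal D}(G)})$ up to logarithms
for arbitrary soft momenta and masses with $\epsilon>0$. Therefore
$\deg Y\ge{\cal D}(G)$. The choice $Z_G=Z'-Y$ makes $\hat RG$ finite and keeps
$\deg V_G\ge{\cal D}(G)$. This closes the induction and proves (B).

Equation~(\ref{eq:RG}) also gives the precise form of Tang's proposal. At
generic $d$, omit the pole subtractions and truncate every hard series at a
degree $N$. Then all the $V_\gamma$ have degree at least $N$, and $\hat RG$
agrees with $\hat SG$ up to an order that grows without bound with $N$. (If $G$
contains a baryon loop, $\hat SG$ means zero.) Moreover, for irrational $d$ the
terms of Eq.~(\ref{eq:main}) with different $L_H$ are linearly independent. Any
linear Ward identity among $L$-loop Green's functions thus holds separately for
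their soft parts. This is the argument of Ref.~\cite{BL}, whose premise is now
established at every loop order.

As an illustration, consider the on-shell self-energy in which one baryon line
and $L$ pion lines of mass $m=Q$ join two vertices. The hard subgraphs are the
empty set and the baryon line together with any nonempty set of pions. With
$\lambda=d/2-1$, the graph is proportional in position space to
\begin{equation}
\int_0^\infty d\xi\;\xi\,I_\lambda(M\xi)K_\lambda(M\xi)
\big[(m/\xi)^\lambda K_\lambda(m\xi)\big]^L .
\end{equation}
The term $H=G$ keeps the integer powers of $m^2$ in each pion propagator. Using
the Mellin transform of $I_\lambda K_\lambda$ and writing $u=n+1-L\lambda$, we
find
\begin{equation}
\hat TG\propto\sum_{n\ge0}\Big(\frac{m}{2M}\Big)^{2n}\,
\frac{\Gamma(u)\,\Gamma(u+\lambda)\,\Gamma(\frac12-u)}{\Gamma(1+\lambda-u)}
\sum_{n_1+\dots+n_L=n}\ \prod_{i=1}^L
\frac1{n_i!\,\Gamma(n_i+1-\lambda)} .
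\end{equation}
Take $d$ irrational with $2<d<4$. By the reflection formula, the modulus of the
ratio of gamma functions grows like $(n!)^2$ up to powers of $n$. The inner sum
has positive terms. The squares of the multinomial coefficients add up to a
number between $L^{2n}/(n+1)^L$ and $L^{2n}$, so this sum is $L^{2n}/(n!)^2$ up
to powers of $n$. The radius of convergence in $m/M$ is therefore exactly $2/L$.
The values $m=2M$ and $m=M$ for $L=1,2$ agree with singular points of the
differential equations in Ref.~\cite{Chen}. Thus the number $t_0$ in (A) cannot
be chosen independently of the graph.

Finally, let us consider the reach of the argument. In the proof of (A), the
restriction to one open baryon line was needed only for Eq.~(\ref{eq:lower}).
With several open lines, all carrying $Mv$, let $P$ be their union. Suppose
that, whenever $b\in P$ lies on a cycle, it also lies on a cycle that uses only
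lines of the first cycle and of $P$, and that traverses all its lines in $P$
forward. Then Eq.~(\ref{eq:lower}), and hence (A), holds unchanged. The crossed
box satisfies this condition. The planar box does not: its $X$ vanishes when the
two baryon parameters are equal, which is the source of the potential
region~\cite{Regions}. Such graphs are not covered here. I have also not given a
numerical lower bound on $t_0$, nor shown that the counterterms of (B) can be
assembled into a chirally invariant lagrangian. What is proved about them is
that they are local and covariant, and that they restore the power counting at
every loop order.

\end{document}
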